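\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Isobar-width dependence of three-pion unitarity effects\\ on resonance poles and Dalitz plot fits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically how far $3\pi$ unitarity moves a resonance pole, and how much of the effect an isobar fit can hide. We use the coupled-channels model of Kamano, Nakamura, Lee and Sato, for any spin, parity and isospin. All rescatterings are summed, and the isobar widths are proportional to a small parameter $\eps$. The pole shift is a convergent series that starts at order $\eps$. A refitted isobar model, however, reproduces the unitary Dalitz plot up to a squared Hellinger distance $K\eps^3$, with $K$ given explicitly. When a triangle singularity is present, no analytic isobar vertex with finitely many bounded parameters improves the exponent. The width extracted from the fit is still wrong at order $\eps$, and we give the correction.
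\end{abstract}

\section{Introduction}

How many events can an experiment collect before it has to respect three-pion unitarity? The question arises in searches for exotic mesons $M^*$ decaying to $3\pi$, and in Dalitz plot analyses of $B$ and $D$ decays. Most analyses use the isobar model, which omits the pion exchanges (Z-graphs) between an isobar and the spectator. A good fit is usually taken to show that the omission is harmless.

Nakamura~\cite{nakamura} tested this numerically in the model of Ref.~\cite{knls}. Removing the Z-graphs moved the $\pi_2(2100)$ pole from $2090-313i$ to $2084-346i$~MeV. An isobar model could be refitted to the unitary Dalitz plot with $\chi^2/{\rm data}\simeq1.1$, but it gave a width of 542~MeV instead of 626~MeV. Unitary amplitudes have since been applied to several resonances~\cite{a1,recent}, again numerically and case by case. Stamen et al.~\cite{stamen} computed the number of events needed to see rescattering in four $\rho\pi$ waves, and repeated the study with a narrower $\rho$. It has been observed that rescattering fades for narrow isobars~\cite{truong,ladders} and that its Born series can converge quickly~\cite{born}. On the analytic side, Schmid~\cite{schmid} showed that a single rescattering gives no peak in the total rate, and that overlapping bands give none to first order in the width (see also Refs.~\cite{dso,fkm}). We know of no result that controls the whole series in this limit, or that gives the order of the effect left after a refit.

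In this report we supply both. We scale the isobar widths by $\eps$ and let the $M^*$ remain broad. We prove that the pole moves at order $\eps$, which a sample of $N$ events with relative precision $N^{-1/2}$ would resolve at $N\sim\eps^{-2}$. In contrast, no test can separate the unitary Dalitz plot from a refitted isobar model until $N\sim\eps^{-3}$, and this exponent is optimal. The good but biased fit of Ref.~\cite{nakamura} thus has a general counterpart, and narrower isobars widen the range of sample sizes in which it occurs.

\section{Coupled-channels model}

We first define the model of Refs.~\cite{nakamura,knls} and then derive the estimates needed later. The letters $C$ and $c$ denote positive constants independent of $\eps$.

\medskip
\noindent{\bf $\pi\pi$ model}\ \
Let $m$ be the pion mass, $\omega(p)=\sqrt{m^2+p^2}$ and $E_R(p)=\sqrt{m_R^2+p^2}$. We allow any finite set of isobars $R$ with distinct bare masses $m_R>2m$, $m_R\ne2m_K$. Apart from an isospin coefficient, the vertex for an isobar of spin $L$ to decay into pions $a,b$ is
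\begin{equation}\label{F}
F=\sqrt{\frac{m_RM^2}{4E_R\,\omega_a\omega_b}}\;f_{R,\pi\pi}(q)\,Y_{LL_z}(\hat{\bf q}),\qquad
f_{R,\pi\pi}(q)=\frac{f_R^0\,q^L}{(1+q^2/c_R^2)^{1+L/2}} .
\end{equation}
Here $M$ is the mass of the pair, ${\bf q}$ is the relative momentum in its rest frame, $f_R^0\neq0$ is real and $c_R\ge m$. The $K\bar K$ vertex has the same form. We multiply both vertices by $\sqrt\eps$, so that $\eps=1$ is the original model. The isobar self-energy is then $\eps\sigma$, where
\begin{equation}\label{sigma}
\sigma_{RR'}(p)=\sum_{j=\pi\pi,K\bar K}s_j\sqrt{\frac{m_Rm_{R'}}{E_RE_{R'}}}\int_0^\infty
\frac{M_j}{\sqrt{M_j^2+p^2}}\,
\frac{f_{R,j}(q)f_{R',j}(q)\,q^2dq}{W-\omega(p)-\sqrt{M_j^2+p^2}+i0}
\end{equation}
connects isobars of equal spin and isospin. The total energy is $W$, and $s_{\pi\pi}=1/2$, $s_{K\bar K}=1$.

\medskip
\noindent{\bf $\pi$-isobar scattering equation}\ \
Fix $J^P$ and the isospin $T$. A channel $\alpha=(R,l)$ consists of an isobar and an orbital angular momentum of the spectator. Let $a_{i\alpha}$ be the vertex (\ref{F}) with pion $i$ as spectator, coupled with $Y_l$ and the spectator's isospin to $J^PT$. The scalar product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, averages over the orientation of the three momenta and sums over charges. The overlaps $\langle a_{i\alpha},a_{j\beta}\rangle$ are real. Indeed, complex conjugation reverses $J_z$ and gives each $a_{i\alpha}$ a sign which, by parity, is the same in all channels.

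With $d_\alpha(p)=W-\omega(p)-E_R(p)$, the Green function and the $3\pi$ Z-graph are
\begin{equation}\label{GZ}
G=(d-\eps\sigma)^{-1},\qquad
Z_{\beta\alpha}(p',p)=8\pi^2\int_{-1}^1dx\,\frac{\langle a_{2\beta},a_{1\alpha}\rangle}{\Delta+i0},\qquad
\Delta=W-\omega_1-\omega_2-\omega_3 ,
\end{equation}
where $p_1=p$, $p_2=p'$, $x=\hat{\bf p}_1\cdot\hat{\bf p}_2$ and ${\bf p}_3=-{\bf p}_1-{\bf p}_2$. The $M^*\to\pi R$ vertex is $g_\alpha(p)=g^0_\alpha\,p^l(1+p^2/\Lambda_\alpha^2)^{-2-l/2}$, with real couplings that are not scaled. The dressed vertex and the $M^*$ self-energies with and without Z-graphs are
\begin{equation}\label{gbar}
\bar g=g+\eps ZG\bar g,\qquad \Sigma_Z=g^TG\bar g,\qquad \Sigma_{\rm iso}=g^TGg ,
\end{equation}
where products include $\int_0^\infty p^2dp$. Poles solve $W-M^0-\Sigma(W)=0$, with $M^0$ the bare mass. The sum $\sigma+Z$ is the free three-meson resolvent taken between a vertex and its adjoint. Hence
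\begin{equation}\label{diss}
\im\,(G^{-1}-\eps Z)\ge\im W\qquad(\im W>0),
\end{equation}
and $\Sigma_Z$, like $\Sigma_{\rm iso}$, is analytic in the upper half-plane.

At a point $y=(\omega_1,\omega_2)$ of the Dalitz plot, a vertex $h$ gives the amplitude and density
\begin{equation}
A[h]=\sum_{i=1}^3A^{(i)}[h],\qquad A^{(i)}[h]=\sqrt\eps\sum_\alpha a_{i\alpha}\,(Gh)_\alpha(p_i),\qquad D[h]=|A[h]|^2 .
\end{equation}
The unitary plot is $D_Z=D[\bar g]$. The $3\pi$ parts of the widths $-2\im\Sigma_Z$ and $-2\im h^\dagger Gh$ are
\begin{equation}\label{widths}
\Gamma_Z=\int d\mu\,D_Z,\qquad \Gamma_{\rm iso}[h]=\sum_i\int d\mu\,|A^{(i)}[h]|^2,\qquad
d\mu=\frac{8\pi^3}{3}\,\omega_1\omega_2\omega_3\,d\omega_1d\omega_2 .
\end{equation}

\medskip
\noindent{\bf Z-graphs at complex energy}\ \
We use contour rotation~\cite{rotation}. Fix $0<\theta<\pi/4$ and multiply all momenta by $\zeta=e^{-i\varphi}$, $0\le\varphi\le\theta$. Each single-particle energy stays comparable in modulus to its real value. Its kinetic part, for a pion $\zeta^2p^2/(\omega+m)$, has argument in $[-2\varphi,-\varphi]$. At $\varphi=\theta$ the energy of every intermediate state therefore lies in a wedge $\{s+re^{-i\chi}:r\ge0,\ \theta\le\chi\le2\theta\}$, where $s$ is one of the thresholds $3m$, $m+2m_K$, $m+m_R$.

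Let ${\cal D}$ be a bounded domain whose closure avoids the wedges and whose part in the upper half-plane is non-empty and connected. With $\theta$ near $\pi/4$, such a domain can reach any pole whose half-width is less than its distance from the highest open threshold. On ${\cal D}$, each energy denominator is at least $c$ times the unrotated energy of the state.

To bound the vertices, we write the rotated pair mass as
\begin{equation}
M^2=2m^2+2m^2\,\frac{m^2+\zeta^2p_a^2+\zeta^2p_b^2}{\omega_a\omega_b+\zeta^2p_ap_b}+2\zeta^2(p_ap_b-{\bf p}_a\cdot{\bf p}_b).
\end{equation}
Each term has $|\arg|\le2\theta<\pi/2$ and is comparable to its value at $\zeta=1$. The same then holds for $M^2$ and for $1+q^2/c_R^2=(M^2+4c_R^2-4m^2)/4c_R^2$. The vector
\[
{\bf q}=\frac\zeta2\Big[{\bf p}_a-{\bf p}_b-\frac{\omega_a-\omega_b}{\omega_a+\omega_b+M}({\bf p}_a+{\bf p}_b)\Big]
\]
is analytic in $\zeta$. Its part transverse to ${\bf p}_a+{\bf p}_b$ changes only by a phase, and ${\bf q}^2=M^2/4-m^2$, so all its components are $O(|M|)$. Thus $F$ is analytic and $|F|\le C(\omega_1\omega_2\omega_3)^{-1/2}$, with real energies on the right.

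It follows that $\sigma$ is bounded and that $|G|\le C/\omega$ for small complex $\eps$. By the Schwarz inequality,
\begin{equation}\label{tail}
\int p^2dp\,|Z(p',p)G(p)|\le C\int\frac{d^3p}{\omega({\bf p})^2\,\omega({\bf p}+{\bf p}')^2}\le C\int\frac{d^3p}{\omega^4}<\infty .
\end{equation}
So the norm $\eta$ of $\eps ZG$ on bounded functions is at most $C|\eps|$ throughout ${\cal D}$. If $\Sigma^{(n)}$ keeps up to $n$ Z-graphs, then
\begin{equation}\label{remainder}
|\Sigma_Z-\Sigma^{(n)}|\le\|g^TG\|_1\,\|g\|_\infty\,\frac{\eta^{n+1}}{1-\eta},
\end{equation}
and the rotated $\Sigma_Z$ is jointly analytic in $W\in{\cal D}$ and small $\eps$.

This function is the continuation of the physical one. For $\im W>0$ the bounds hold for all $\varphi\in[0,\theta]$. Each coefficient of the series in $\eps$ is then an integral that is analytic in $\zeta$ and unchanged by real rescalings of $\zeta$, so it does not depend on $\zeta$.

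\medskip
\noindent{\bf Z-graphs at real energy}\ \
For the Dalitz plot we take $W$ real. We suppose that at least one $\pi R$ channel is open, and that $g_\alpha^0\ne0$ in the open channels. Let $k_\alpha=k_R$ be the zero of $d_\alpha$. The lines $p_i=k_R$ are the isobar bands. We assume that
\begin{itemize}
\item[(a)] $W$ is not a threshold;
\item[(b)] $m(W+m)$ is smaller than $4m_K^2$ and than every $m_R^2$;
\item[(c)] no two bands cross on the boundary of the plot.
\end{itemize}
Conditions (a) and (c) remove finitely many energies. Condition (b) implies $\omega(k_R)<(W-m)/2$. At $W=2.1$~GeV it only requires $m_R>0.56$~GeV.

The Cauchy integral (\ref{sigma}) is bounded and continuous in $p$. It is analytic away from the $\pi\pi$ and $K\bar K$ thresholds, it continues to small negative $\im p$, and $\im\sigma_{RR}(k_R)<0$. Near $k_R$, eliminating the other isobars gives $1/G_{RR}=d_R-\eps\sigma_{RR}+O(\eps^2)$ and $G_{RR'}=O(\eps)G_{RR}$. So $G$ has a pole at $k_R+O(\eps)$ above the real axis and none just below it. For real $p$,
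\begin{equation}\label{Gbound}
|G_{\beta\alpha}(p)|\le\frac{C}{|d_\alpha(p)|+\eps}.
\end{equation}

In Eq.~(\ref{GZ}) we have $dx=\omega_3d\omega_3/pp'$. Subtract from $\omega_3\langle a_{2\beta},a_{1\alpha}\rangle$ its value at the point $x_0$ where $|\Delta|$ is least. Since $|\Delta|\ge c\,pp'|x-x_0|$, we find for $p,p'\le W$
\begin{equation}\label{Zbound}
pp'|Z|\le C\Big(1+\sum_\pm\big|\ln|\Delta_\pm|\big|\Big),\qquad \Delta_\pm=W-\omega(p)-\omega(p')-\omega(p\pm p').
\end{equation}
Because $\partial_p^2\Delta_\pm\le-c$, the set where $|\Delta_\pm|<s$ has length at most $C\sqrt s$. The set $|\Delta_\pm|<\eps^2$ therefore contributes $O(\ln\eps)$ to $\int dp\,|G\ln|\Delta_\pm||$, and the rest contributes $O(\ln^2\eps)$. If $p$ or $p'$ exceeds $W$, then $|\Delta|\ge(\omega_1+\omega_2+\omega_3)/2$, so $Z$ is bounded and the tail is estimated as in Eq.~(\ref{tail}). In the norm $\|h\|=\sup_p(p/\omega)|h(p)|$ we thus have $\|ZG\|\le C\ln^2\eps$. The rescattering series converges for small $\eps$, and in this norm
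\begin{equation}\label{expand}
\bar g=g+\eps\,t_\eps+O(\eps^2\ln^4\eps),\qquad t_\eps=ZGg .
\end{equation}
We need two properties of $t_\eps$ on the physical range $0\le p'\le p_{\max}$.

\smallskip
(i) {\it As $\eps\to0$, $t_\eps$ tends to a function $t$ in $L^2(p'^2dp')$. For $p'>0$ the limit is also pointwise and $t$ is continuous, except at one momentum $p_\Delta$ for each isobar with}
\begin{equation}\label{window}
m+m_R<W<\sqrt{2m_R^2+m^2}.
\end{equation}

By compactness it suffices to treat $p'$ near a fixed value. Remove from the $p$ integral a short interval around each $k_R$. On the remainder $G\to d^{-1}$ uniformly and the logarithms in Eq.~(\ref{Zbound}) are uniformly integrable. This part therefore converges in $\|\cdot\|$ to a continuous function.

On a removed interval, $Z$ is analytic unless $(k_R,p')$ is on the boundary of the plot. By (b), that does not happen at $p'=0$. When $Z$ is analytic we move the path below $k_R$, and the limit is analytic.

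At a boundary point, $Z$ is an analytic function plus an analytic multiple of $\ln(\Delta_\pm+i0)$. In terms of the pion velocities, $\partial_p\Delta_\pm={\bf v}_3\cdot\hat{\bf p}_1-v_1$. This is non-zero, since ${\bf p}_3={\bf p}_1$ would violate (c). If it is negative, the logarithm continues to $\im p<0$ and we move the path down as before.

If it is positive, pion 3 overtakes pion 1, which is the triangle singularity~\cite{cn}. As $W$ rises from threshold, $v_1$ grows from zero and ${\bf v}_3\cdot\hat{\bf p}_1$ falls. They meet at $W^2=2m_R^2+m^2$, which gives the range (\ref{window}). Call this collinear point $y_*$, and let $p_\Delta$ be its value of $p_2$. There $\partial_p\Delta_->0>\partial_{p'}\Delta_-$, so different isobars have different $p_\Delta$.

We now move the path upward and cross the pole of $G$. Its residue is $-1/u_R+O(\eps)$, with $u_R=k_R/\omega(k_R)+k_R/E_R(k_R)$. The coefficient of $\ln\Delta_-$ in $Z$ is $8\pi^2\omega_3\langle a_{2\beta},a_{1\alpha}\rangle/pp'$. The pole term is a logarithm displaced by $O(\eps)$, so it converges in $L^2$, and pointwise away from $p_\Delta$. This proves (i), and gives
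\begin{gather}
t_\beta(p')=-i\kappa\,\xi_\beta\ln(p_\Delta-p'+i0)+\text{continuous},\label{log}\\
\kappa=\frac{16\pi^3k_R\,\omega_3}{u_R\,p_\Delta},\qquad
\xi_\beta=\sum_{\alpha=(R,l)}\langle a_{2\beta},a_{1\alpha}\rangle\,g_\alpha(k_R),\nonumber
\end{gather}
where the sum runs over $l$, and $\omega_3$ and the overlaps are taken at $y_*$.

\smallskip
(ii) {\it Near each $k_\alpha$ one has $|t_\eps(p')-t(k_\alpha)|\le C(|p'-k_\alpha|+\eps)$.}

Here we do the $p$ integral at fixed $x$. The denominator $\Delta$ is concave in $p$. At $p=0$ it equals $W-m-2\omega(p')$, which is positive by (b). It thus has a single zero, with negative slope, and the $i0$ places this zero above the axis. All singularities of $G$ are on the same side. We may therefore bend the path between $p=0$ and $p=W$ slightly downward, for all $x$ at once. On the new path $\Delta$ and $d$ stay away from zero, so the integral is smooth in $p'$ and $\eps$.

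\section{Applications and results}

{\bf Effect of Z-graphs on the pole position}\ \
Let $\Sigma_0=g^Td^{-1}g$ and $\Sigma_1=g^Td^{-1}Zd^{-1}g$, and let $W_0\in{\cal D}$ be a simple zero of $W-M^0-\Sigma_0(W)$. Denote by $W_Z$, $W_{\rm iso}$ and $W^{(n)}$ the nearby poles with all, with no, and with up to $n$ Z-graphs.

\smallskip
\noindent{\it Result 1. For small $\eps$ these poles are convergent power series in $\eps$, and}
\begin{equation}\label{shift}
W_Z-W_{\rm iso}=\eps\,\frac{\Sigma_1(W_0)}{1-\Sigma_0'(W_0)}+O(\eps^2),\qquad |W_Z-W^{(n)}|\le(C\eps)^{n+1}.
\end{equation}

The convergence and the first formula follow from joint analyticity and the implicit function theorem. On a small disc around $W_0$, the derivative of each pole equation stays close to $1-\Sigma_0'(W_0)$, uniformly in $n$. Equation~(\ref{remainder}) then gives the last bound.

Conditions (b) and (c) were not used here. On any closed real interval free of thresholds, the total width and each of its $W$ derivatives therefore change only by $O(\eps)$. This includes the Peierls energies, where two bands cross on the boundary. Schmid's statement on the total rate~\cite{schmid} thus holds for the fully summed series.

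The order $\eps$ is attained. Take $T=1$ and $P=(-1)^{J+1}$, as for $\pi_2$, and couple the $M^*$ only to $\pi f_0$. Just above $W=3m$, $-2\im\Sigma_1$ is the sum of the six interference terms of the amplitudes, which are proportional to $p_i^JY_J(\hat{\bf p}_i)$. In this limit ${\bf p}_2=-{\bf p}_1/2+{\bf q}$. Averaging the harmonic polynomial $p_2^JY_J(\hat{\bf p}_2)$ over $\hat{\bf q}$ gives $(-\frac12)^Jp_1^JY_J(\hat{\bf p}_1)$, and the isospin overlap is $1/3$. The ratio of the interference to the three direct terms thus tends to $\frac23(-\frac12)^J\ne0$. Since $\Sigma_1$ is quadratic in the couplings and analytic in $W$, it has only isolated zeros for generic couplings.

One error bound needs neither small $\eps$ nor convergence. Put $r_n=(\eps ZG)^ng$ with $n\ge1$, without rotation. Since $G$ and $Z$ are symmetric, $\Sigma_Z-\Sigma^{(2n-1)}=r_n^T(G^{-1}-\eps Z)^{-1}r_n$. Equation~(\ref{diss}) then gives
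\begin{equation}\label{smear}
|\Sigma_Z-\Sigma^{(2n-1)}|\le\|r_n\|_2^2/\im W\qquad(\im W>0).
\end{equation}
Here $-2\im\Sigma_Z$ is the width averaged with a Lorentzian of half-width $\im W$. For $n=1$, a single triangle integral thus bounds the effect of all higher rescatterings on the averaged width, also at $\eps=1$.

\medskip
\noindent{\bf Effect of Z-graphs on the Dalitz plot}\ \
Away from the bands and the lines $p_i=p_\Delta$, Eq.~(\ref{expand}) and property (i) give $D_Z-D[g]=\eps^2D_1+o(\eps^2)$, where
\begin{equation}\label{D1}
D_1=2\re\Big\langle A_0,\sum_{i,\alpha}a_{i\alpha}\frac{t_\alpha(p_i)}{d_\alpha(p_i)}\Big\rangle,\qquad
A_0=\sum_{i,\alpha}a_{i\alpha}\frac{g_\alpha(p_i)}{d_\alpha(p_i)} .
\end{equation}

\noindent{\it Result 2. Suppose that Eq.~(\ref{window}) holds for some isobar and that $\xi\neq0$. Then $D_1$ jumps across the line $p_2=p_\Delta$ by}
\begin{equation}\label{step}
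2\pi\kappa\,S(y),\qquad S(y)=\sum_\beta\frac{\langle A_0,a_{2\beta}\rangle\,\xi_\beta}{d_\beta(p_\Delta)},
\end{equation}
{\it and $S\ne0$ on the part of the line near $y_*$.}

\smallskip
The overlaps are real, so only the real part $\pi\kappa\xi_\beta\,\Theta(p'-p_\Delta)$ of the singular term in Eq.~(\ref{log}) enters $D_1$. This gives Eq.~(\ref{step}). As $y\to y_*$ along the line, $p_1\to k_R$, and by (c) no other denominator of $A_0$ vanishes. Hence
\[
d_R(p_1)\,S(y)\to\sum_\beta\frac{\xi_\beta^2}{d_\beta(p_\Delta)} .
\]
At $y_*$ we have $p_2=p_1+p_3$, and convexity gives $\omega_1+\omega_3\le\omega_2+m$. So $\omega(p_\Delta)\ge(W-m)/2$, and by (b) every $d_\beta(p_\Delta)$ is negative. The channels therefore cannot cancel.

The step is the narrow-width form of Schmid's rescattering band~\cite{schmid}. For $T=1$, $P=(-1)^{J+1}$ and $\beta=\pi f_0$, the isospin overlap is $\pm\sqrt{2I_R+1}/3$, where $I_R$ is the isospin of $R$. The collinear geometry then makes $\xi_\beta$ a non-zero multiple of the helicity-zero amplitude $\sum_l\sqrt{2l+1}\,\langle l0L0|J0\rangle\,g_{(R,l)}(k_R)$. For $m_R=1275$~MeV the range (\ref{window}) is $1415$--$1809$~MeV. Both hypotheses thus hold for $\pi_2(1670)\to\pi f_2$ in the $S$ wave.

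\medskip
\noindent{\bf Isobar fit to the unitary Dalitz plot}\ \
As in Ref.~\cite{nakamura}, we keep the $\pi\pi$ model fixed and fit $D[h]$ to $D_Z$, including its normalization. The couplings in $h$ may be complex, as is usual in isobar fits. We measure the misfit by the squared Hellinger distance
\begin{equation}
H^2[h]=\int d\mu\,\Big(\sqrt{D_Z}-\sqrt{D[h]}\Big)^2 .
\end{equation}
Poisson samples with intensities $ND_Z/\Gamma_Z$ and $ND[h]/\Gamma_Z$ have the affinity $\rho=\exp(-NH^2/2\Gamma_Z)$. Their total variation distance lies between $1-\rho$ and $\sqrt{1-\rho^2}$. Since $\Gamma_Z$ has a positive limit as $\eps\to0$, no test separates the two when $NH^2\to0$, and the likelihood ratio does when $NH^2\to\infty$.

Define $\tau_\alpha=t_\alpha(k_\alpha)/g_\alpha(k_\alpha)$ in open channels and $\tau_\alpha=0$ in closed ones, and set
\begin{equation}\label{fit}
\hat h_\alpha=(1+\eps\tau_\alpha)\,g_\alpha,\qquad
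B=\sum_{i,\alpha}a_{i\alpha}\,\frac{t_\alpha(p_i)-\tau_\alpha g_\alpha(p_i)}{d_\alpha(p_i)} .
\end{equation}
The vertex $\hat h$ differs from $g$ only in its couplings.

\smallskip
\noindent{\it Result 3. For every $J^PT$,}
\begin{equation}\label{upper}
H^2[\hat h]=K\eps^3+o(\eps^3),\qquad K=\int d\mu\,\frac{(\re\langle A_0,B\rangle)^2}{|A_0|^2}<\infty .
\end{equation}
{\it Conversely, let $h_\lambda(p)$ be real-analytic in $p$ and in finitely many parameters $\lambda$, which range over a compact set. Under the hypotheses of Result 2 there is a $c>0$ such that, for small $\eps$,}
\begin{equation}\label{lower}
\min_\lambda H^2[h_\lambda]\ge c\,\eps^3 .
\end{equation}

To prove Eq.~(\ref{upper}), write $\bar g-\hat h=\eps(t_\eps-\tau g)+O(\eps^2\ln^4\eps)$. Equation~(\ref{Gbound}) gives, for any vertex $h$,
\begin{equation}\label{L2}
\int d\mu\,|A[h]|^2\le C\eps\sum_\alpha\int_0^{p_{\max}}\frac{|h_\alpha|^2\,p^2dp}{(|d_\alpha|+\eps)^2}\le C\|h\|^2 .
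\end{equation}
The remainder therefore contributes $o(\eps^{3/2})$ to the amplitude in $L^2(d\mu)$. Near $k_\alpha$, property (ii) shows that $G_{\beta\alpha}(t_\eps-\tau g)_\alpha$ is bounded uniformly in $\eps$: the refit has cancelled the isobar pole. Away from $k_\alpha$, $G_{\beta\alpha}$ is bounded and property (i) applies. Thus
\[
B_\eps=\eps^{-3/2}A[\bar g-\hat h]\to B
\]
in $L^2(d\mu)$ and almost everywhere.

The function $|A_0|^2$ is meromorphic with poles on the bands, so it is non-zero almost everywhere. The residual $\eps^{-3/2}(\sqrt{D_Z}-\sqrt{D[\hat h]})$ is bounded by $|B_\eps|$ and tends almost everywhere to $\re\langle A_0,B\rangle/|A_0|$. It therefore converges in $L^2$, which proves Eq.~(\ref{upper}).

Suppose now that Eq.~(\ref{lower}) fails. Then $H^2[h_{\lambda_n}]=o(\eps_n^3)$ along a sequence $s_n=(\lambda_n,\eps_n)\to s_0=(\lambda_0,0)$. Off the bands $\sqrt{D_Z}=O(\sqrt\eps)$, so along a subsequence $D[h_{\lambda_n}]=D_Z+o(\eps_n^2)$ almost everywhere. For $w(s,y)=D[h_\lambda]-D[g]$ this means
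\begin{equation}\label{contra}
w(s_n,y)/\eps_n^2\to D_1(y)\quad\text{almost everywhere}.
\end{equation}
Choose an interior point $y_0$ on the line $p_2=p_\Delta$ with $S(y_0)\ne0$. By Result 2 we can take it off the bands, the $K\bar K$ thresholds and the other triangle lines. Then $w$ is analytic at $(s_0,y_0)$, while $D_1$ has a jump there.

To exclude a jump arising from the division by $\eps_n^2$, we use the Bautin ideal~\cite{yomdin}. The Taylor coefficients of $w$ in $y-y_0$ generate an ideal of analytic germs in $s$. That ring is Noetherian, so finitely many of the coefficients, $w_1,\dots,w_r$, generate the ideal. Modulo terms of any fixed order in $y-y_0$, $w$ is then a combination of the $w_k$. Krull's intersection theorem gives
\[
w(s,y)=\sum_{k=1}^rw_k(s)\,\phi_k(s,y)
\]
with analytic $\phi_k$.

Let $b_n=\max_k|w_k(s_n)|$. If $b_n=0$ infinitely often, Eq.~(\ref{contra}) makes $D_1$ vanish near $y_0$. Otherwise a subsequence of $w(s_n,\cdot)/b_n$ converges uniformly on a complex neighbourhood of $y_0$. Its limit is analytic and non-zero, because one of its Taylor coefficients has modulus one. Equation~(\ref{contra}) then makes $D_1$ a constant multiple of this limit. Both cases contradict the jump, and Eq.~(\ref{lower}) follows.

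Result 3 shows that the Z-graphs cannot be detected with $N\ll\eps^{-3}$ events. The upper bound was proved for the amplitude, so polarization or charge information does not change this. In the range (\ref{window}), free cutoffs or polynomial factors can lower the coefficient but cannot raise the exponent. Keeping one Z-graph does raise it: Eqs.~(\ref{expand}) and (\ref{L2}) give $H^2=O(\eps^4\ln^8\eps)$ with no refit.

For a single channel with only the normalization free, which is the type of comparison made in Ref.~\cite{stamen}, $K$ is exactly the coefficient of the best fit. Varying the normalization can only remove the component of the residual along $\sqrt{D[g]}$. This function concentrates on the bands and tends weakly to zero, while the rescaled residual converges strongly, so that component vanishes in the limit.

\medskip
\noindent{\bf Resonance parameters from the fit}\ \
Let ${\cal I}[h]=\int d\mu\,D[h]-\Gamma_{\rm iso}[h]$ be the interference between the three choices of spectator. For any $\eps$ and $h$, the triangle inequality gives
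\begin{equation}\label{exact}
\big|\Gamma_Z-\Gamma_{\rm iso}[h]-{\cal I}[h]\big|\le H[h]\,\big(2\sqrt{\Gamma_Z}+H[h]\big).
\end{equation}
Let $W_{\rm fit}$ be the pole of the isobar model with vertex $\hat h$ and unchanged $M^0$. Let $\Sigma_{0\alpha}$ be the contribution of channel $\alpha$ to $\Sigma_0$.

\smallskip
\noindent{\it Result 4. The width and the pole from the fit obey}
\begin{gather}
\Gamma_Z-\Gamma_{\rm iso}[\hat h]=\eps I+o(\eps),\qquad
I=\sum_{i\ne j}\sum_{\alpha,\beta}\int d\mu\,\frac{\langle a_{i\alpha},a_{j\beta}\rangle\,g_\alpha(p_i)g_\beta(p_j)}{(d_\alpha(p_i)-i0)(d_\beta(p_j)+i0)},\label{bias}\\
W_Z-W_{\rm fit}=\eps\,\frac{\Sigma_1(W_0)-2\sum_\alpha(\re\tau_\alpha)\,\Sigma_{0\alpha}(W_0)}{1-\Sigma_0'(W_0)}+O(\eps^2).\label{polebias}
\end{gather}

By Eqs.~(\ref{upper}) and (\ref{exact}), the first formula follows once ${\cal I}[\hat h]/\eps\to I$. Up to $O(\eps\ln\eps)$ in $L^1(0,p_{\max})$, $G$ is diagonal. Its entries are $1/(d_\alpha-\eps\sigma_{RR}(k_R))$ in open channels and $1/d_\alpha$ in closed ones. The error contributes $O(\eps\ln^2\eps)$ to ${\cal I}/\eps$. Where two bands cross, $p_i$ and $p_j$ are independent interior coordinates by (c), so the two poles converge separately as distributions. Elsewhere at most one factor is singular, and integrating over the other momentum leaves a Lipschitz test function. This proves Eq.~(\ref{bias}). Equation~(\ref{polebias}) follows as in Result 1, because the refit changes $\Sigma_{\rm iso}$ by $2\eps\sum_\alpha(\re\tau_\alpha)\Sigma_{0\alpha}+O(\eps^2)$.

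The coefficient $I$ does not vanish identically. For a $0^-$ state coupled to $\pi f_0$, for example, its integrand is positive at the $\pi f_0$ threshold, and $I$ is continuous there.

The estimate behind Eq.~(\ref{upper}) also shows that the $\pi K\bar K$ widths of the two models agree to $O(\eps^{3/2})$. The numerator in Eq.~(\ref{polebias}), continued to the energy of the plot, therefore has imaginary part $-I/2$. When $I\ne0$ it has only isolated zeros, and away from them the fitted pole is wrong at order $\eps$ as well.

Whenever $I\neq0$, there is thus a range of sample sizes,
\begin{equation}
\eps^{-2}\ll N\ll\eps^{-3},
\end{equation}
in which no test can tell the isobar fit from the unitary model, although the error in its width is many times the counting error. Equation~(\ref{exact}) also gives a remedy on the real axis. Adding the fit's own interference ${\cal I}[\hat h]$ to its width reduces the error from $O(\eps)$ to $O(\eps^{3/2})$, with no Z-graph to compute. This is the symmetrized width used in Ref.~\cite{symm} as approximate three-body unitarity, for which we thereby obtain an error bound.

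Equations~(\ref{smear}) and (\ref{exact}) hold at the physical couplings. Results 1--4 are statements for small $\eps$, and we have not evaluated their constants for fitted $\pi\pi$ parameters. They should not be applied quantitatively to an isobar as broad as the $f_0(500)$, and at the physical $f_2$ width the step (\ref{step}) is smeared. Outside the range (\ref{window}) we have proved only the upper bound on the misfit, so there the Z-graphs may be harder still to detect. In either case, a good isobar fit does not by itself justify neglecting $3\pi$ unitarity in the resonance parameters.

\end{document}
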